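\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Lr}{L_{\mathrm{red},f}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Galois groups of $L$-functions of twists]{Galois groups of $L$-functions of quadratic twists:\\ a power saving independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

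\begin{abstract}
Let $E/\F_q(t)$ be a non-isotrivial elliptic curve with a finite place of multiplicative reduction, in characteristic at least $5$. For its quadratic twists of degree $d$, Jouve and Zywina bounded the proportion of $L$-functions with small Galois group by a power of $q$ whose exponent has order $d^{-2}$. We obtain absolute exponents, with constants polynomial in $d$. For large $d$, the reduced $L$-function is irreducible outside a proportion $O(d^{200}q^{-1/120})$ of the twists. Its Galois group has index at most $2$ in the generic group outside a proportion $O(d^{200}q^{-1/850})$. The proof combines Betti number bounds for Selmer spaces, uniform in the level, with the recent zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section*{Introduction}

Katz \cite{Ka} proved that the $L$-functions in suitable families of elliptic curves over $\F_q(t)$, once their forced linear factors are removed, are almost all irreducible over $\Q$ as $q\to\infty$. The standard example is the family of twists
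$$y^2=f(t)x(x-1)(x-t)$$
of the Legendre curve by squarefree polynomials $f$ of degree $d$ prime to $t(t-1)$. Here the $L$-function has degree $N=2d$ or $2d-1$.

Jouve \cite[Theorems 1 and 10]{J} made this quantitative with Kowalski's sieve for Frobenius \cite{Ko}. Along a line $f=(c-t)g(t)$, he showed that $O(q^{1-\gamma}\log q)$ values of $c$ give a reducible $L$-function or a small Galois group, with $\gamma=2/(7N^2-7N+4)$. Zywina \cite[\S1.6]{Z} determined the generic group exactly and obtained $\gamma=1/(N^2-N+6)$, with a constant of size about $2^d$. These are the best bounds we know of. Averaged over $g$, they give the same savings for the family of all twists, and they are non-trivial once $\log q\gg d^3$.

We treat families of twists with any number $k\leqslant d$ of parameters, and obtain an exponent of order $k/N$ with a constant polynomial in $N$. For Jouve's lines the exponent is $1/(4N+2)$ for irreducibility. It is $1/(16N+2)$ for the Galois group to have index at most $2$ in the generic one. For Katz's full family the exponents are absolute constants (Corollary \ref{full}), and the bounds are non-trivial as soon as $q$ exceeds a fixed power of $d$. We do not remove the last index $2$ at this rate, and we prove nothing for fixed $q$; see the remarks at the end.

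There are two ingredients. First, we detect transitivity of the Galois group by counting roots modulo primes $\ell$ and applying the prime ideal theorem. This idea is due to Breuillard and Varj\'u \cite{BV}, who used it for random polynomials under GRH. In place of GRH we quote, as a black box, the zero-free half-plane for Dedekind zeta functions from the recent preprint of Cureton and Thorner \cite{CT}. Our main results depend on it.

Second, we count eigenvectors of Frobenius modulo primes $\ell$ as large as a fixed power of $q$. This means counting points on the Selmer spaces of Ellenberg and Landesman \cite{EL}; a count of this kind for fixed $\ell$ appears in \cite{ELS}. The known stability theorems for these spaces \cite{EL,LL} have ranges depending on $\ell$. Our main technical result is that the $j$-th Betti number is at most $(N\ell)^{O(j)}$ in a linear range independent of $\ell$ and of the number of bad places. Its proof uses the method of Ellenberg, Venkatesh and Westerland \cite{EVW}, and a localisation modelled on the work of Landesman and Levy \cite{LL}.

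Section \ref{s1} describes the families and states the result on irreducibility. Section \ref{s2} proves the Betti number bound and deduces an equidistribution estimate. Section \ref{s3} states and proves the main theorem, and ends with the full family and the Legendre curve.

\medskip
\textbf{Notation.} We write $|X|$ for the cardinality of $X$, and $\C[X]$ for the vector space with basis $X$. The derived group of $O(V)$ is $\Omega(V)$. The letters $\ell,\ell'$ denote primes. Implied constants depend at most on $E$, and never on $d$, $k$, $g$ or $q$.

\section{A version of Katz's theorem in $k$ parameters}\label{s1}

\subsection{Quadratic twists and their cohomology}
Fix a power $q_0$ of a prime $p\geqslant5$. Fix an elliptic curve $E/\F_{q_0}(t)$ with non-constant $j$-invariant and with multiplicative reduction at some finite place. Let $q$ be any power of $q_0$. Let $m$ be the monic squarefree polynomial whose roots are the finite places of bad reduction, and let $F_d$ be the variety of squarefree polynomials of degree $d$ prime to $m$.

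For $f\in F_d(\F_q)$, let $E_f$ be the quadratic twist of $E$ by $f$, and put
$$P_f(T)=L(E_f/\F_q(t);T/q).$$
The degree $N$ of $P_f$ depends only on $E$ and $d$. By \cite[\S1.6]{Z},
\begin{equation}\label{N}
2d+\deg m-4\leqslant N\leqslant 2d+2\deg m-2 .
\end{equation}
The roots of $P_f$ have modulus $1$, and become algebraic integers when multiplied by $q$.

The functional equation $T^NP_f(1/T)=\pm P_f(T)$ forces a set $I_f\subset\{\pm1\}$ of roots. This set has one element if $N$ is odd, has two if $N$ is even and the sign is $-$, and is empty otherwise. Removing these roots leaves the \emph{reduced} $L$-function $\Lr$, which is monic and reciprocal of even degree. If $P_f$ is separable, the roots of $\Lr$ are the roots of $P_f$ other than $\pm1$.

We need the following known facts. Part (a) is in \cite{CH}. Parts (b) and (c) are due to Katz and Hall \cite{H}; see \cite[\S3.1 and Lemma 9]{J} for this form.

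\begin{lemma}\label{hall}
There are $d_0(E)$ and $\ell_0(E)$ such that the following hold for $d\geqslant d_0(E)$ and distinct primes $\ell,\ell'\geqslant\ell_0(E)$ different from $p$.
\begin{enumerate}
\item[(a)] $E[\ell]$ is tame, with geometric monodromy group $SL_2(\F_\ell)$.
\item[(b)] The groups $V_{f,\ell}=H^1(\PP^1_{\overline\F_q},j_*E_f[\ell])$ are the fibres of a lisse sheaf on $F_d$ of non-degenerate quadratic spaces of dimension $N$. Moreover $\det(1-T\,\Fr_f\mid V_{f,\ell})\equiv P_f(T)\pmod\ell$.
\item[(c)] Along every line $c\mapsto(c-t)g_1$ with $g_1\in F_{d-1}(\overline\F_q)$, the geometric monodromy group of $V_\ell\times V_{\ell'}$ contains $\Omega(V_\ell)\times\Omega(V_{\ell'})$.
\end{enumerate}
\end{lemma}

We enlarge $d_0(E)$ so that $d\geqslant4$ and $N\geqslant52$. Then $d+\deg m\leqslant N$.

\subsection{A $k$-parameter family}
Let $1\leqslant k\leqslant d$ and $g\in F_{d-k}(\F_q)$. Let $U_g\subset F_d$ be the variety of products $f=gh$, where $h$ is monic of degree $k$, squarefree and prime to $mg$. Jouve's families are the case $k=1$. The case $k=d$ gives all twists with a given leading coefficient. A first form of our result is the following.

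\begin{theorem}\label{irred}
Let $d\geqslant d_0(E)$ and $J=\max(1,\lfloor k/14\rfloor)$. Then
$$|\{f\in U_g(\F_q)\mid \Lr\text{ is reducible}\}|\ll N^{200}q^{k-\gamma}(\log q)^{32},\qquad \gamma=\frac{J}{4N+2J}.$$
\end{theorem}

\section{An equidistribution estimate}\label{s2}

\subsection{The topological setting}
Let $b$ be a product of one or two distinct odd primes, and let $A$ be a free $\Z/b$-module of rank $\rho\geqslant1$. Let $\Sigma$ be a closed disc with $s$ punctures and a base point on its boundary. Suppose that $\pi_1(\Sigma)$ acts linearly on $A$. Let $\lambda_1,\dots,\lambda_s$ be the images of standard loops around the punctures, whose product is the boundary loop.

For a set $Z$ of $n$ interior points, let $\chi_Z$ be the character of $\pi_1(\Sigma\setminus Z)$ equal to $-1$ around the points of $Z$ and to $1$ around the punctures. Let $\X_n$ be the set of homomorphisms from $\pi_1(\Sigma\setminus Z)$ to the affine group of $A$ such that
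\begin{itemize}
\item the linear part is the given action multiplied by $\chi_Z$;
\item the image of a loop around any puncture has a fixed point in $A$.
\end{itemize}
The surface braid group $\Gamma_n=\pi_1(\Conf_n\Sigma)$ acts on $\X_n$.

Place $Z$ to the left of the punctures, and write $\sigma_a(x)=2a-x$. An element of $\X_n$ is then a tuple $(\sigma_{a_1},\dots,\sigma_{a_n},\varphi_1,\dots,\varphi_s)$, so that
$$\X_n=A^n\times\Y_1\times\dots\times\Y_s .$$
Here $\Y_i$ is the set of affine maps with linear part $\lambda_i$ that have a fixed point, and $|\Y_i|\leqslant|A|$. Braids act through the Hurwitz moves $(\alpha,\beta)\mapsto(\beta,\beta^{-1}\alpha\beta)$. They preserve the product $\partial$ of the tuple, which we call its \emph{boundary monodromy}. Put $D=2\rho+6$.

\begin{proposition}\label{betti}
Suppose that $A$ is a semisimple $\pi_1(\Sigma)$-module. If $j\geqslant1$ and $k\geqslant D(j+1)$, then
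$$\dim H_j(\Gamma_k,\C[\X_k])\leqslant\bigl(256\,(s+2k)\,|A|^{\rho+5}\bigr)^j .$$
\end{proposition}

The point is that neither $k$ nor $s$ occurs in the exponent of $|A|$. The proof occupies the next two subsections.

\subsection{Stability in a range independent of $b$}
Write $a^c=2c-a$, and let $a^{c_1\cdots c_i}$ denote the result of applying this operation with $c_1,\dots,c_i$ in turn. Let $R$ be the graded $\C$-algebra with generators $[a]$, for $a\in A$, and relations
$$[a][c]=[c][a^c].$$
A basis of $R_n$ is given by the orbits of the ordinary braid group on $A^n$. Adding a point near the base point makes
$$M_j=M_j(\Sigma)=\bigoplus_nM_j(n),\qquad M_j(n)=H_j(\Gamma_n,\C[\X_n]),$$
a graded left $R$-module. The elements $z_a=[a]^2$ are central in $R$. Put $z=\sum_az_a$.

\begin{lemma}\label{ring}
We have $\dim R_n\leqslant16|A|^{(\rho+3)/2}$ for all $n$. The map $z\colon R_n\to R_{n+2}$ is bijective for $n\geqslant2\rho+3$.
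\end{lemma}

\begin{proof}
First let $n$ be odd. The element $c=a_1-a_2+\dots+a_n$ is invariant under braids. The tuple $(a_i-c)_i$ lies in $A\otimes\Lambda_n$, where $\Lambda_n\subset(\Z/b)^n$ is the kernel of the alternating sum. The form $\sum_{i<j}(-1)^{i+j}(x_iy_j-x_jy_i)$ is symplectic on $\Lambda_n$. The braid group acts on $\Lambda_n$ by the Burau representation at $-1$. Since $b$ is odd, its image is all of $Sp(\Lambda_n)$ by A'Campo's theorem \cite{AC}.

View the tuple as a linear map $A^*\to\Lambda_n$, and apply Witt's theorem at each $\ell\mid b$. The orbit is determined by the triple $(c,H_0,\omega)$, where $H_0$ is the span of the $a_i-c$ and $\omega\in\wedge^2H_0$ is the pull-back of the form. Every such triple occurs if $n\geqslant2\rho+1$. By the Gauss binomial theorem, the number of pairs $(H_0,\omega)$ at $\ell$ is
$$\prod_{i=0}^{\rho-1}(1+\ell^i)\leqslant4\ell^{\rho(\rho-1)/2}.$$
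So $\dim R_n\leqslant16|A|^{(\rho+1)/2}$ for odd $n$. For even $n>0$ we use $R_n=R_1R_{n-1}$.

For odd $n$, the element $z_a$ sends $(c,H_0,\omega)$ to $(c,H_0+\langle a-c\rangle,\omega)$, because $(1,1,0,\dots,0)$ is orthogonal to the vectors supported on the last $n$ coordinates. So for odd $n\geqslant2\rho+1$ the matrix of $z$ is triangular with respect to inclusion of the $H_0$, with diagonal entries $|H_0|$. It is therefore bijective. As $R$ is generated by $R_1$, the map $z\colon R_n\to R_{n+2}$ is surjective for all $n\geqslant2\rho+1$.

Finally, $R_n$ is the cokernel of $\mathrm{Rel}\otimes R_{n-2}\to R_1\otimes R_{n-1}$, where $\mathrm{Rel}$ is the space of quadratic relations. For even $n\geqslant2\rho+4$, the map $z$ is surjective on the first term and bijective on the second. Hence it is bijective on the cokernel.
\end{proof}

For a graded $R$-module $M$, let $K(M)$ be the complex with $K_i(M)(n)=\C[A^i]\otimes M(n-i)$ and
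$$\mathsf d(a_1,\dots,a_i;y)=\sum_{e=1}^i(-1)^{e-1}(a_1,\dots,\widehat{a_e},\dots,a_i;[a_e']y),\qquad a_e'=a_e^{a_{e+1}\cdots a_i}.$$
The group $\Gamma_n$ acts on the complex of systems of disjoint arcs from the base point to distinct points of $Z$. This complex is $(n-2)$-connected \cite[Proposition 7.2]{HW}. The action is transitive on systems of $i$ arcs, with stabiliser $\Gamma_{n-i}$. As in \cite[\S5]{EVW} and \cite{EL}, this gives for each $n$ a first quadrant homological spectral sequence with
\begin{equation}\label{ss}
(E^1_{\bullet,j},d^1)=(K_\bullet(M_j)(n),\mathsf d),\qquad E^\infty_{i,j}=0\ \text{ for } i+j<n .
\end{equation}
The next lemma is the argument of \cite{EVW}, with the constants made explicit.

\begin{lemma}\label{stab}
The module $M_j$ is generated in degrees at most $Dj+3$. The map $z\colon M_j(n)\to M_j(n+2)$ is bijective for $n\geqslant D(j+1)$.
\end{lemma}

\begin{proof}
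For a graded module $M$, let $t_i(M)$ be the top degree of $H_i(K(M))$. Let $\st(M)$ be the least degree from which on $z$ is bijective on $M$. We claim that
\begin{equation}\label{two}
t_i(M)\leqslant\st(M)+i,\qquad \st(M)\leqslant\max(t_0(M),t_1(M))+2\rho+3 .
\end{equation}

For the first inequality, put
$$\mathsf h(a_1,\dots,a_i;y)=\sum_a(a,a_1,\dots,a_i;[a^{a_1\cdots a_i}]y).$$
The relations of $R$ give $[a^{a_1\cdots\widehat{a_e}\cdots a_i}][a_e']=[a_e'][a^{a_1\cdots a_i}]$. Hence $\mathsf{dh}+\mathsf{hd}=z$, and $z$ acts by zero on $H_i(K(M))$. In degrees $n>\st(M)+i$, the map $z$ is bijective on $K_{i-1}$, $K_i$ and $K_{i+1}$. So $H_i(K(M))$ vanishes in these degrees.

For the second, note that $H_0(K(M))=M/R_{>0}M$. So $M$ is a quotient of a free module $F$ generated in degrees at most $t_0(M)$. If $M'$ is the kernel, the exact sequence
$$H_1(K(M))\to H_0(K(M'))\to H_0(K(F))$$
shows that $M'$ is generated in degrees at most $\max(t_0(M),t_1(M))$. Now apply Lemma \ref{ring} to the resulting presentation of $M$.

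We prove the lemma by induction on $j$. Let $i\in\{0,1\}$ and $n>Dj+3$. In (\ref{ss}), the term $E^2_{i,j}$ has no outgoing differentials, and $E^\infty_{i,j}=0$. The incoming differentials start from subquotients of $E^2_{i+e,j-e+1}$ with $2\leqslant e\leqslant j+1$. These vanish by (\ref{two}) and induction, since
$$D(j-e+2)+i+e\leqslant Dj+3.$$
So $t_0(M_j)$ and $t_1(M_j)$ are at most $Dj+3$. By (\ref{two}), $\st(M_j)\leqslant D(j+1)$.
\end{proof}

\subsection{The size of the stable homology}
Let $\Sigma_i$ be the subsurface containing the first $i$ punctures. Thus $\Sigma_0$ is a disc and $\Sigma_s=\Sigma$. Lemma \ref{stab} applies to every $\Sigma_i$. Put $e_j=\sup_n\dim M_j(\Sigma_0)(n)$, so that $e_0=\sup_n\dim R_n$.

\begin{lemma}\label{disc}
If $k\geqslant D(j+1)$, then $e_j\leqslant e_0(2ke_0|A|^2)^j$.
\end{lemma}

\begin{proof}
Let $j\geqslant1$. The braid group on $n\leqslant j$ strands has no homology in degree $j$. So the generators of $M_j(\Sigma_0)$ lie in degrees $n$ with $j<n\leqslant Dj+3\leqslant k$. In such a degree $E^\infty_{0,j}=0$. The number of generators there is thus
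$$\dim E^2_{0,j}\leqslant\sum_{i=2}^{j+1}\dim E^1_{i,j+1-i}\leqslant\sum_{i=2}^{j+1}|A|^ie_{j+1-i}.$$
Each generator spans a space of dimension at most $e_0$ in any degree. Hence $e_j\leqslant ke_0\sum_{i=2}^{j+1}|A|^ie_{j+1-i}$, and the bound follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{betti}]
\emph{Localisation.} For $M=M_j(\Sigma_i)$, put $\overline M=M[z^{-1}]$. By Lemma \ref{stab}, its graded pieces are finite-dimensional and agree with those of $M$ in degrees $n\geqslant D(j+1)$. The central operators $u_a=z_a/z$ have degree $0$. They satisfy $\sum_au_a=1$ and $u_au_c=u_au_{2a-c}$.

The support $H\subset A$ of a system of eigenvalues of the $u_a$ is therefore non-empty and stable under $(a,c)\mapsto2a-c$. Since $|A|$ is odd, $H$ is a coset of a subgroup $H_0$. Grouping the generalised eigenspaces by support gives a decomposition into submodules
$$\overline M=\bigoplus_H\overline M^H,$$
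and passing from $M$ to $\overline M^H$ is exact. For $a\in H$, the operator $[a]$ is invertible on $\overline M^H$. So all graded pieces of $\overline M_j(\Sigma_i)^H$ have the same dimension, which we call $\beta_j^H(i)$.

\emph{Moving a point around the boundary.} The space $M$ is a direct sum over the boundary monodromies $\partial$, and the $z_a$ preserve the summands. Let $y\mapsto y^c$ be the involution of $M$ induced by conjugating tuples by $\sigma_c$. If $y$ has boundary monodromy $\partial$, then
\begin{equation}\label{slide}
[a]\,y=[c]\,y^c,\qquad c=\partial^{-1}(a).
\end{equation}
Indeed, the braid taking the new point once around the boundary commutes with $\Gamma_n$. It sends $(\sigma_a,\xi)$ to $(\sigma_c,\sigma_c\xi\sigma_c)$, and elements of a group act trivially on its homology.

Now apply (\ref{slide}) to $[a]y$, whose boundary monodromy is $\sigma_a\partial$. We get
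$$z_ay=[c]([a]y)^c=[c]([c]y^c)^c=z_cy.$$
It follows that
\begin{equation}\label{pres}
\text{only boundary monodromies with }\partial(H)=H\text{ occur in }\overline M^H .
\end{equation}

\emph{Adding a puncture.} Join the $i$-th puncture of $\Sigma_i$ to the right-hand boundary by an arc. Filter $\Conf_n\Sigma_i$ by the open sets of configurations with at most $e$ points on the arc. The stratum with exactly $e$ points has codimension $e$ and trivial normal bundle, and it is homotopy equivalent to $\Conf_{n-e}\Sigma_{i-1}$. On it our local system is $\C[\X_{n-e}(\Sigma_{i-1})]\otimes\C[\Y_i\times A^e]$, with trivial action on the second factor. Adding points near the base point respects the filtration.

By the Thom isomorphism, $M_j(\Sigma_i)$ therefore has a filtration by submodules with the following properties. Its first step is the image of the natural map
$$\iota\colon M_j(\Sigma_{i-1})\otimes\C[\Y_i]\to M_j(\Sigma_i).$$
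For $1\leqslant e\leqslant j$, its $e$-th quotient is a subquotient of $M_{j-e}(\Sigma_{i-1})\otimes\C[\Y_i\times A^e]$, shifted in degree.

Fix $H$ such that $\beta_j^H(s)\neq0$ for some $j$. By the filtration, for every $i$ some $\beta^H_{j'}(i)$ is non-zero. By (\ref{pres}), each product $\lambda_1\cdots\lambda_i$ preserves $H_0$. So $H_0$ is a submodule of $A$, and by semisimplicity it has an invariant complement. Projecting along this complement, we see that every $\varphi\in\Y_i$ preserving $H$ has a fixed point in $H$. Two such maps $\varphi,\varphi_0$ are conjugate under $\sigma_c$, where $c\in H$ is the midpoint of their fixed points.

We claim that on $H$-parts the image of $\iota$ has dimension at most $\beta_j^H(i-1)$ in each degree. Fix $\varphi_0\in\Y_i$ preserving $H$. Let $y\in\overline M_j(\Sigma_{i-1})^H$ be non-zero with boundary monodromy $\partial$, so that $\partial(H)=H$. Let $\varphi\in\Y_i$.

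If $\varphi(H)\neq H$, then $\iota(y\otimes\varphi)=0$ by (\ref{pres}). Otherwise, choose $c\in H$ with $\sigma_c\varphi\sigma_c=\varphi_0$, and put $a=\partial\varphi(c)\in H$. By (\ref{slide}),
$$\iota(y\otimes\varphi)=\iota\bigl([a]^{-1}[c]\,y^c\otimes\varphi_0\bigr).$$
As $c\in H$, the class $y^c$ again lies in the $H$-part. This proves the claim.

\emph{Conclusion.} We have shown that
$$\beta_j^H(i)\leqslant\beta_j^H(i-1)+\sum_{e=1}^j|A|^{e+1}\beta_{j-e}^H(i-1)\leqslant\sum_{e=0}^j|A|^{2e}\beta_{j-e}^H(i-1).$$
Iterate this, sum over $H$, and apply Lemmas \ref{stab} and \ref{disc}. For $k\geqslant D(j+1)$ we obtain
$$\dim M_j(\Sigma)(k)\leqslant\sum_{e=0}^j(s|A|^2)^ee_{j-e}\leqslant e_0\bigl((s+2k)e_0|A|^2\bigr)^j .$$
Since $j\geqslant1$ and $e_0^2\leqslant256|A|^{\rho+3}$, the proposition follows.
\end{proof}

\subsection{Counting Frobenius}
We return to the family $U_g$, with $d\geqslant d_0(E)$. For a function $\psi$ on $U_g(\F_q)$, write
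$$\EE\,\psi=q^{-k}\sum_{f\in U_g(\F_q)}\psi(f),$$
so that $\EE\,1\leqslant1$. Let $b$ be a product of one or two distinct primes $\ell\geqslant\ell_0(E)$ different from $p$, and put $V_{f,b}=\prod_{\ell\mid b}V_{f,\ell}$.

Let $Q$ be a symmetric $r\times r$ matrix over $\Z/b$, and let $\tau\in GL_r(\Z/b)$. Let $\NN_{Q,\tau}(f)$ be the number of tuples $v\in V_{f,b}^r$ that are linearly independent modulo each $\ell\mid b$, have Gram matrix $Q$, and satisfy $\Fr_fv=v\tau$.

\begin{proposition}\label{equi}
Let $N\geqslant2r+2$. Let $J$ be a positive integer with $J=1$ or $J\leqslant k/(4r+6)$. Suppose that
$$\eta=512N^2b^{rN/J}q^{-1/2}$$
is at most $1/2$. Then for every $\tau$,
$$\sum_Q\bigl|\EE\,\NN_{Q,\tau}-\mathbf 1_{{}^t\tau Q\tau=Q}\bigr|\leqslant2\eta .$$
\end{proposition}

\begin{proof}
Let $Y\to U_g$ be the finite \'etale cover with fibres $V_{f,b}^r$. We first show that its geometric Betti numbers satisfy
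\begin{equation}\label{bj}
b_j(Y)\leqslant(512N^2b^{rN/J})^j\qquad(j\geqslant1).
\end{equation}

\emph{Passing to characteristic zero.} Geometrically $U_g=\Conf_k(C)$, where $C$ is the affine line minus the $s=\deg m+d-k$ roots of $mg$. Note that $s+k\leqslant N$. Lift these roots to the Witt vectors $\mathcal O$ of $\overline\F_q$. The sheaf $E_g[b]$ on $C$ is tame, so it lifts to $C_{\mathcal O}$ with the same geometric monodromy group \cite[XIII]{SGA}. Twisting it by $\sqrt h$ and taking $H^1(\PP^1,j_*\,\cdot\,)$ gives, by tameness, a lisse sheaf on $\Conf_k(C_{\mathcal O})$ that lifts $V_b$. Hence $Y$ lifts.

The ordered configuration space over $\mathcal O$ is the complement of a relative normal crossings divisor in a smooth proper $\mathcal O$-scheme, namely a fibre of $\overline{M}_{0,s+1+k}\to\overline M_{0,s+1}$. (Here $s\geqslant2$ by Lemma \ref{hall}(a).) The lifted cover is tame along this divisor, since the generic characteristic is zero. So specialisation preserves its cohomology, as in \cite[Proposition 7.7]{EVW}. Taking $\mathfrak S_k$-invariants and embedding $\mathcal O$ in $\C$, we get
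$$b_j(Y)=\dim H_j(\Gamma_k,\C[V_b^r]).$$
Here $\Sigma$ is a large disc in $\C$ punctured at the lifted roots.

\emph{The range $j\geqslant J$.} The ordered configuration space is an iterated fibration with $k$ stages. Each fibre has the homotopy type of a wedge of at most $s+k$ circles. Hence
$$b_j(Y)\leqslant b^{rN}\binom kj(s+k)^j\leqslant b^{rN}N^{2j},$$
which gives (\ref{bj}) for $j\geqslant J$.

\emph{The range $1\leqslant j<J$.} Take $A=E_g[b]^r$, which has rank $\rho=2r$ and is semisimple by Lemma \ref{hall}(a). If $h$ has its roots $Z$ in $\Sigma$, then $\sqrt h$ defines the character $\chi_Z$. It has a continuous branch at the base point as $Z$ varies.

So, as a $\Gamma_k$-set, $V_b^r$ consists of the classes in $H^1(\pi_1(\Sigma\setminus Z),A\otimes\chi_Z)$ that are locally trivial at all punctures and at infinity. Cocycles are homomorphisms to the affine group, and local triviality means having a fixed point. Thus $V_b^r$ is a quotient of a stable subset of $\X_k$, and $\C[V_b^r]$ is a direct summand of $\C[\X_k]$.

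Since $k\geqslant(4r+6)J\geqslant D(j+1)$, Proposition \ref{betti} gives
$$b_j(Y)\leqslant(512N\,b^{r(4r+10)})^j.$$
Here $J\geqslant2$, so $k\geqslant20$. By (\ref{N}),
$$N/J\geqslant(2-4/k)(4r+6)\geqslant4r+10.$$
This completes the proof of (\ref{bj}).

\emph{Counting points.} Let $Y_Q\subset Y$ be the open and closed part formed by the independent tuples with Gram matrix $Q$. Since $N\geqslant2r+2$, such tuples exist, and by Witt's theorem they form one orbit under $\prod_{\ell\mid b}\Omega(V_\ell)$. Geometrically $U_g$ contains a line as in Lemma \ref{hall}(c). So $Y_Q$ is geometrically connected.

If ${}^t\tau Q\tau\neq Q$, then $\NN_{Q,\tau}=0$, because Frobenius is an isometry. Otherwise $\tau$ is an automorphism of $Y_Q$, and $\sum_f\NN_{Q,\tau}(f)$ is the number of $\F_q$-points of a twisted form of $Y_Q$. The trace formula, Poincar\'e duality and Deligne's bounds give
$$|\EE\,\NN_{Q,\tau}-1|\leqslant\sum_{j\geqslant1}b_j(Y_Q)q^{-j/2}.$$
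Summing over $Q$ and using (\ref{bj}), we obtain at most $\sum_{j\geqslant1}\eta^j\leqslant2\eta$.
\end{proof}

\section{Statement and proof of the main result}\label{s3}

\subsection{A stronger version of Theorem \ref{irred}}
Suppose that $P_f$ is separable. The roots of $\Lr$ form $n$ pairs $\{\alpha,\alpha^{-1}\}$. So its Galois group $G_f$ lies in the group $W=\{\pm1\}^n\rtimes\mathfrak S_n$ of signed permutations. Let $W^+\subset W$ be the subgroup acting evenly on the $2n$ roots. The derived group $W'$ of $W$ consists of the elements of $W^+$ that also permute the pairs evenly. It has index $4$ in $W$.

Put $W_f=W^+$ if $I_f$ is empty and $\disc(P_f)$ is a square. Put $W_f=W$ otherwise. In all cases $G_f\subset W_f$. Zywina \cite[\S1.6]{Z} showed that, when $I_f$ is empty, this alternative depends only on $E$ and the parity of $d$. He also showed that $G_f=W_f$ for a proportion of twists tending to $1$ as $q\to\infty$. So $W_f$ is the generic group.

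We call $f$ \emph{exceptional} unless $P_f$ is separable, $G_f\supset W'$ and $[W_f:G_f]\leqslant2$.

\begin{theorem}\label{main}
Let $d\geqslant d_0(E)$, $1\leqslant k\leqslant d$, $g\in F_{d-k}(\F_q)$ and $J=\max(1,\lfloor k/26\rfloor)$. Then
$$|\{f\in U_g(\F_q)\mid f\text{ is exceptional}\}|\ll N^{200}q^{k-\gamma}(\log q)^{32},\qquad\gamma=\frac J{16N+2J},$$
with an implied constant depending only on $E$.
\end{theorem}

The analytic input is the following result, which builds on \cite{O}; see also \cite{Li}.

\begin{theorem}[{\cite[Theorem 1.1]{CT}}]\label{qrh}
For every number field $K$, the function $\zeta_K(s)$ has no zero with $\operatorname{Re}s>31/32$.
\end{theorem}

Any half-plane $\operatorname{Re}s>1-\delta$ with $\delta>0$ independent of $K$ would give the same values of $\gamma$. Only the exponents $200$ and $32$ would change.

Fix a smooth non-zero function $w\colon\mathbf R\to[0,1]$ supported in $[1/2,1]$. For large $x$, let $\mathcal P$ be the set of primes $\ell\neq p$ in $[x/2,x]$. Put
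$$w_\ell=w(\ell/x)\log\ell,\qquad S=\sum_{\ell\in\mathcal P}w_\ell\asymp x.$$
Let $P_1\in\Q[T]$ be a monic separable factor of $P_f$. Its roots multiplied by $q$ are algebraic integers of modulus $q$. Hence
\begin{equation}\label{few}
\text{the number of primes $\ell\neq p$ dividing $\disc(P_1)$ is }O(N^2\log q).
\end{equation}
The next lemma is a standard consequence of a zero-free half-plane; compare \cite{BV,FSW}.

\begin{lemma}\label{pit}
Let $r\leqslant4$, and let $\mathcal T$ be a Galois-stable set of $r$-tuples of roots of $P_1$, with $t$ orbits. Let $c_\ell\in[0,N^4]$ be numbers such that, for $\ell\nmid\disc(P_1)$, $c_\ell$ is the number of elements of $\mathcal T$ fixed by a Frobenius at $\ell$. Then
$$\sum_{\ell\in\mathcal P}w_\ell c_\ell=tS+O(N^6x^{31/32}\log q).$$
\end{lemma}

\begin{proof}
Let $K$ be a number field with discriminant $D_K$, and let $\tilde w$ be the Mellin transform of $w$. The explicit formula \cite[Chapter 5]{IK} expresses $\sum_{\mathfrak a}\Lambda(\mathfrak a)w(\mathrm N\mathfrak a/x)$ as $\tilde w(1)x$ minus the sum of $\tilde w(\varrho)x^\varrho$ over the zeros $\varrho$ of $\zeta_K$. There are $O(\log|D_K|+[K:\Q]\log(|T|+3))$ non-trivial zeros within distance $1$ of height $T$. By Theorem \ref{qrh}, after discarding the ideals whose norm is not prime, we get
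$$\sum_{\mathrm N\mathfrak p=\ell\text{ prime}}w_\ell=\tilde w(1)x+O\bigl(x^{31/32}([K:\Q]+\log|D_K|)\bigr).$$

Apply this to $\Q$, and to the field $K$ generated by one tuple $(\alpha_i)$ in each orbit. The degrees of these $t$ fields add up to $|\mathcal T|\leqslant N^4$. The different of $K$ divides the product of the derivatives at $q\alpha_i$ of the minimal polynomials of the $q\alpha_i$. Hence $\log|D_K|\leqslant4N[K:\Q]\log(2q)$.

For $\ell\nmid\disc(P_1)$, the number $c_\ell$ is the total number of primes of norm $\ell$ in these fields. By (\ref{few}), the other primes contribute $O(N^6\log q\log x)$.
\end{proof}

\subsection{Proof of Theorems \ref{irred} and \ref{main}}
Take $r=1$ for Theorem \ref{irred} and $r=4$ for Theorem \ref{main}. In both cases
$$J=\max(1,\lfloor k/(4r+10)\rfloor),\qquad\gamma=J/(4rN+2J).$$
Define $x$ by $512N^2x^{2rN/J+1}=q^{1/2}$, so that $x\geqslant q^\gamma/(512N^2)$.

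By the \emph{density} of a subset of $U_g(\F_q)$ we mean its cardinality divided by $q^k$. It suffices to show that the set to be bounded has density $O((N^6\log q)^{32}/x)$. We may therefore assume that $x\geqslant C(N^6\log q)^{32}$, with $C$ large in terms of $E$. Then all primes in $\mathcal P$ are at least $\ell_0(E)$, and the error in Lemma \ref{pit} is at most $S/2$.

Let $b$ be a product of one or two distinct primes of $\mathcal P$. Proposition \ref{equi} applies to $r'$-tuples, with $\eta\leqslant1/x$, whenever $r'\leqslant r+1$ and $b^{r'}\leqslant x^{2r}$. All its uses below are in this range. We write $\NN_\tau=\sum_Q\NN_{Q,\tau}$. Thus $\EE\,\NN_\tau$ is the number of $\tau$-invariant $Q$, up to an error $O(1/x)$.

\medskip
\emph{Step 1: multiple roots.} Let $\mu_\ell(f)$ be the number of multiple roots of $P_f$ in $\F_\ell$. Each of them gives a plane in $V_{f,\ell}$, stable under $\Fr_f$, on which $\Fr_f$ has that root as its only eigenvalue. Hence
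$$\mu_\ell\leqslant|GL_2(\F_\ell)|^{-1}\sum_\tau\NN_\tau,$$
where $\tau$ runs over the $O(\ell^3)$ matrices in $GL_2(\F_\ell)$ with a repeated eigenvalue.

If this eigenvalue is not $\pm1$, only $Q=0$ is invariant. The two matrices $\pm1$ fix $\ell^3$ forms each. The remaining $O(\ell^2)$ matrices fix $\ell$ forms each. So $\EE\,\mu_\ell\ll1/x$.

If $P_f$ is not separable, it is divisible by $P_1^2$ for some irreducible $P_1$. Then $\mu_\ell(f)$ is at least the number of roots of $P_1$ in $\F_\ell$, and Lemma \ref{pit} gives $\sum_\ell w_\ell\mu_\ell(f)\geqslant S/2$. By Markov's inequality, such $f$ have density $O(1/x)$.

\medskip
\emph{Step 2: transitivity.} Call an $r$-tuple $(a_i)$ of non-zero elements of a field \emph{admissible} if the $2r$ elements $a_i^{\pm1}$ are distinct. Let $\nu_\ell(f)\leqslant N^r$ be the number of admissible $r$-tuples of roots of $P_f$ in $\F_\ell$. Let $n(a)$ be the number of lines in the $a$-eigenspace of $\Fr_f$ on $V_{f,\ell}$, and put
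$$\tilde\nu_\ell=\sum_{a\text{ admissible}}\prod_in(a_i)=(\ell-1)^{-r}\sum_{a\text{ admissible}}\NN_{\mathrm{diag}(a)} .$$
There are $(\ell-1)^r(1+O(1/\ell))$ admissible tuples. For each of them only $Q=0$ is invariant, since $a_ia_j\neq1$ for all $i,j$. Taking $b=\ell$ and $b=\ell\ell'$, we find for $\ell\neq\ell'$ that
$$\EE\,\tilde\nu_\ell=1+O(1/x),\qquad\EE\,\tilde\nu_\ell\tilde\nu_{\ell'}=1+O(1/x).$$

Next,
$$0\leqslant\tilde\nu_\ell-\nu_\ell\leqslant\sum_a\sum_i(n(a_i)-1)\prod_jn(a_j)=(\ell-1)^{-r-1}\sum_a\sum_i\NN_{\mathrm{diag}(a,a_i)} .$$
Again only $Q=0$ is invariant, so the right side has mean $O(1/x)$. Therefore $\EE\,\nu_\ell\geqslant1-O(1/x)$ and $\EE\,\nu_\ell\nu_{\ell'}\leqslant1+O(1/x)$. Since $\EE\,1\leqslant1$, it follows that $\EE\,(\nu_\ell-1)(\nu_{\ell'}-1)\leqslant O(1/x)$ for $\ell\neq\ell'$. Bounding the diagonal terms trivially, we get
\begin{equation}\label{var}
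\EE\Bigl(\sum_{\ell\in\mathcal P}w_\ell(\nu_\ell-1)\Bigr)^2\ll N^{2r}x\log x .
\end{equation}

Suppose that $P_f$ is separable, and that $G_f$ has $t\geqslant2$ orbits on the admissible $r$-tuples of roots of $P_f$. For $\ell\nmid\disc(P_f)$, the number of such tuples fixed by a Frobenius at $\ell$ is $\nu_\ell(f)$. By Lemma \ref{pit},
$$\sum_\ell w_\ell(\nu_\ell(f)-1)\geqslant S/2.$$
By (\ref{var}), these $f$ have density $O(N^{2r}x^{-1}\log x)$. For $r=1$, transitivity means that $\Lr$ is irreducible. This proves Theorem \ref{irred}. From now on $r=4$.

\medskip
\emph{Step 3: group theory.} We show that a subgroup $G\subset W$ transitive on admissible $4$-tuples contains $W'$. Its image in $\mathfrak S_n$ is $4$-transitive, and $n\geqslant25$. By the classification of $4$-transitive groups \cite{Ca}, this image contains the alternating group $\mathfrak A_n$.

Let $K=G\cap\{\pm1\}^n$. The subgroup of $G$ fixing four given pairs surjects onto $\{\pm1\}^4$, through its action on these pairs. It is an extension of $\mathfrak A_{n-4}$ or $\mathfrak S_{n-4}$ by $K$, so its abelian quotients have order at most $2|K|$. Hence $|K|\geqslant8$, and $K$ contains a non-constant vector.

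The commutator of this vector with a suitable $3$-cycle has exactly two entries $-1$. So $K$ contains the group $K_0$ of vectors with product $1$. Finally, $G/K_0$ is a subgroup of $W/K_0=\{\pm1\}\times\mathfrak S_n$, and its derived group is $\mathfrak A_n$. Thus $G\supset W'$.

\medskip
\emph{Step 4: the character defining $W^+$.} Suppose that $G_f\supset W'$. Then $[W_f:G_f]\leqslant2$ unless $W_f=W$ and $G_f=W'\subset W^+$. By the definition of $W_f$, this requires $I_f\neq\emptyset$. So it remains to bound, for each non-empty $I\subset\{\pm1\}$, the set
$$\mathcal B=\{f\mid P_f\text{ is separable},\ I_f=I,\ G_f\subset W^+\}.$$

Let $\chi$ be the Legendre symbol modulo $\ell$. For $e=\pm1$, let $\theta^e_\ell(f)$ be the sum of $\chi(\langle v,v\rangle)$ over the lines $\F_\ell v$ in the $e$-eigenspace of $\Fr_f$. Put $\theta_\ell=\prod_{e\in I}\theta_\ell^e$. We claim that for $\ell\neq\ell'$,
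\begin{equation}\label{orth}
\EE\,\theta_\ell\theta_{\ell'}=O(1/x),\qquad\EE\,\theta_\ell^2=1+O(1/x).
\end{equation}

For the first estimate, let $\tau$ be the diagonal matrix whose entries are the elements of $I$. Then
$$\theta_\ell=(\ell-1)^{-|I|}\sum_Q\chi\Bigl(\prod_iQ_{ii}\Bigr)\NN_{Q,\tau}.$$
The $\tau$-invariant $Q$ are the diagonal matrices, and the character sums to zero over them. Proposition \ref{equi} with $b=\ell\ell'$ gives the estimate.

For the second, split each $(\theta^e_\ell)^2$ into a sum over pairs of equal lines and a sum over pairs of distinct lines. This writes $\theta_\ell^2$ as at most four sums over independent tuples of at most four eigenvectors. The invariant Gram matrices are block diagonal, with one arbitrary block for each $e\in I$. So the main term is a product over $e\in I$. In each factor, the equal lines contribute
$$(\ell-1)^{-1}\sum_{Q_{11}}\chi(Q_{11})^2=1,$$
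and the distinct lines contribute $(\ell-1)^{-2}\sum_Q\chi(Q_{11}Q_{22})=0$. This proves (\ref{orth}).

Let $f\in\mathcal B$, so that $n=(N-|I|)/2$. The discriminant of the reciprocal polynomial $\Lr$ equals $(-1)^n\Lr(1)\Lr(-1)$ up to a square. Since $G_f\subset W^+$, this number is a square.

Let $\ell\nmid\disc(P_f)$. Then $V_{f,\ell}$ is the orthogonal sum of one eigenline for each $e\in I$ and a space $V'$ on which $\Fr_f$ has characteristic polynomial $\Lr$. By a formula of Zassenhaus \cite[\S2.2]{Z}, the discriminant of $V'$ is $\Lr(1)\Lr(-1)$ modulo squares. Hence
$$\theta_\ell(f)=\varepsilon_\ell,\qquad\text{where }\varepsilon_\ell=\chi\bigl((-1)^n\disc V_{f,\ell}\bigr).$$
The sign $\varepsilon_\ell$ does not depend on $f$, because $U_g$ is connected.

By (\ref{few}), at most $\kappa\ll N^2\log q$ primes of $\mathcal P$ divide $\disc(P_f)$, and $\kappa\leqslant|\mathcal P|/2$. Applying the Cauchy--Schwarz inequality to these primes gives, for $f\in\mathcal B$,
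$$\frac{|\mathcal P|}2\leqslant\Bigl|\sum_{\ell\in\mathcal P}\varepsilon_\ell\theta_\ell(f)\Bigr|+\Bigl(\kappa\sum_{\ell\in\mathcal P}\theta_\ell(f)^2\Bigr)^{1/2}.$$
By (\ref{orth}), the square of the right side has mean $O(\kappa|\mathcal P|)$. So $\mathcal B$ has density $O(N^2x^{-1}\log x\log q)$. Together with Steps 1 to 3, this proves Theorem \ref{main}.\qed

\subsection{The full family and the Legendre curve}

\begin{corollary}\label{full}
There is $d_1(E)$ such that the following holds for $d\geqslant d_1(E)$ and every power $q$ of $q_0$. Among all $f\in F_d(\F_q)$, the proportion with $\Lr$ reducible is $O(d^{200}q^{-1/120})$. The proportion of exceptional $f$ is $O(d^{200}q^{-1/850})$.
\end{corollary}

\begin{proof}
Take $k=d$, and let $g$ run over $\F_q^\times$. By (\ref{N}), the exponents in Theorems \ref{irred} and \ref{main} tend to $1/114$ and $1/834$ as $d\to\infty$. Also $|U_g(\F_q)|\geqslant q^d(1-(1+\deg m)/q)$, and the statement is trivial for bounded $q$.
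\end{proof}

For the Legendre curve, the constants of Lemma \ref{hall} do not depend on $p$, and its conclusion holds for all $d\geqslant2$ \cite[\S3.2]{J}. Moreover $2d-1\leqslant N\leqslant2d$. For $k=d\geqslant27$, the exponents in our two theorems are at least $1/218$ and $1/1634$. We obtain the following statement about Katz's original example.

\begin{corollary}
For the Legendre curve, for all $d\geqslant27$ and all prime powers $q$ coprime to $6$, the two proportions above are $O(d^{200}q^{-1/220})$ and $O(d^{200}q^{-1/1700})$. The implied constants are absolute.
\end{corollary}

\begin{remarks}
(i) Each $f$ can be written as $(c-t)g$ in at most $d$ ways. So Corollary \ref{full} and Markov's inequality give an absolute exponent on almost all of Jouve's lines. For all but a proportion $q^{-1/1700}$ of the $g\in F_{d-1}(\F_q)$, the line $U_g$ has $O(d^{201}q^{1-1/1700})$ exceptional points.

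(ii) One would like $G_f=W_f$ with an absolute exponent, and we have not proved this. Write $\Lr(T)=T^nH(T+T^{-1})$. For non-exceptional $f$, we have $G_f=W_f$ unless $\disc(H)$ or $\disc(H)\disc(\Lr)$ is a square. Counting short tuples of roots cannot detect this, because $\mathfrak A_n$ and $\mathfrak S_n$ have the same orbits on tuples of length at most $n-2$. For this last quadratic condition we do not improve on the bound of \cite{Z}.

(iii) One also expects almost all twists to be non-exceptional for fixed $q$ as $d\to\infty$. Our argument does not reach this case. Lemma \ref{pit} needs primes larger than a power of $d$, while Proposition \ref{equi} needs primes smaller than a power of $q$.
\end{remarks}

\end{document}
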